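# On reduced Fleck quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a prime power $p^a$ and integers $n,r$. Let $s$ be the least nonnegative residue of $r$ modulo $p^{a-1}$, and suppose that $m=\lfloor (n-s)/p^{a-1}\rfloor\ge1$. We show that the reduced Fleck quotient
$$Q_{p^a}(n,r)=(-p)^{-\lfloor (m-1)/(p-1)\rfloor}\binom ns^{-1}\sum_{k\equiv r\ (\mathrm{mod}\ p^a)}\binom nk(-1)^{k-s}$$
is a $p$-adic integer, and we evaluate it modulo every power $p^b$. The case $a=b=1$ is the theorem of Sun and Wan. For large $a$ the usual Fleck–Weisman quotient is almost always divisible by any given power of $p$, whereas $Q_{p^a}$ is a unit more than half of the time. For $p=2$ we obtain a closed formula for the exact order of the sum, valid for all $r$ and all $n\ge 2^aa$. For odd $p$ we find the order up to an error with an exponential tail bound, uniformly in $a$, $m$ and $r$. A central limit theorem for the order follows.

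## 1. Introduction and main results

For a prime $p$ and integers $a\ge1$, $n\ge0$ and $r$, put
$$C_{p^a}(n,r)=\sum_{k\equiv r\ (\mathrm{mod}\ p^a)}\binom nk(-1)^k .$$
We write $\operatorname{ord}_p$ for the $p$-adic order and $\{y\}_h$ for the least nonnegative residue of $y$ modulo $h$, and we set $y^*=\{-y\}_{p-1}$. The symbol $[\![\,\cdot\,]\!]$ is $1$ for a true assertion and $0$ for a false one.

Fleck (cf. [D, p. 274]) for $a=1$, and Weisman [We] in general, proved that
$$F_{p^a}(n,r)=(-p)^{-\lfloor (n-p^{a-1})/\varphi(p^a)\rfloor}C_{p^a}(n,r)$$
is an integer. Weighted versions are due to Sun [S1] and Wan [W], and a Lubin–Tate version is due to Matsuno [M]. Sun and Wan [SW1, Theorems 1.1 and 1.2] evaluated $F_p(n,r)$ modulo $p$ in two ways. The first rests on Gauss sums. The second says that
$$F_p(n,r)\equiv\frac{(-1)^{n^*}}{n^*!}B_{n^*}^{(\{-n\}_p)}(-r)\pmod p\qquad\text{for }n\ge1,\tag{1.1}$$
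where the monic polynomials $B_k^{(h)}(y)$ are given by $\sum_kB^{(h)}_k(y)z^k/k!=(z/(e^z-1))^he^{yz}$. In particular, for $n\ge1$,
$$F_p(n,r)\equiv1\ \text{ if }p-1\mid n,\qquad F_p(n,r)\equiv\frac{r^{n^*}}{n^*!}\ \text{ if }p\mid n\pmod p.\tag{1.2}$$
Sun [S2] then found $F_p(n,r)$ modulo $p^{\operatorname{ord}_p(n)+1}$. For $a\ge2$, the residue of $F_{p^a}(n,r)$ modulo $p$ can be obtained from the Lucas-type congruences of [SD] and [SW2]; see Section 5 of [SW1] and of [S2].

When $a$ is large, that residue is nearly always zero. By [SD, Theorem 1.7], it is nonzero for a proportion at most $((p+1)/2p)^{a-2}$ of the pairs $(n,r)$. Corollary 1.3 below shows that passing to a fixed modulus $p^b$ does not help. Our aim is to find where the $p$-adic expansion of $C_{p^a}(n,r)$ begins, and what its digits are from there on. For a single binomial coefficient, this is done by the theorems of Kummer, Anton and Granville (cf. [G]).

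Throughout the paper we write
$$q=p^{a-1},\qquad r=q\rho+s,\qquad n=qm+s+t,\qquad 0\le s,t<q,\tag{1.3}$$
with integers $\rho,m,s,t$. We list digits from the left, so that $s=\sum_{i=1}^{a-1}s_ip^{a-1-i}$ with $0\le s_i<p$, and likewise for $t$. If $a=1$ we put $s_1=t_1=0$. For $m\ge1$ we define the *reduced Fleck quotient*
$$Q_{p^a}(n,r)=\frac{C_{p^a}(n,r)}{(-1)^s\binom ns(-p)^{\lfloor (m-1)/(p-1)\rfloor}}.$$
Thus $Q_p=F_p$. If $m\le0$, the sum $C_{p^a}(n,r)$ has at most one term. Finally, let $H_k=\sum_{0<i\le k}1/i$.

Our first theorem extends (1.1) to all prime powers.

**Theorem 1.1.** *Let $m\ge1$. Then $Q_{p^a}(n,r)\in\mathbb Z_p$, that is,*
$$\operatorname{ord}_pC_{p^a}(n,r)\ge\left\lfloor\frac{m-1}{p-1}\right\rfloor+\operatorname{ord}_p\binom ns.\tag{1.4}$$
*If $p$ is odd, then*
$$Q_{p^a}(n,r)\equiv\frac{(-1)^{m^*}}{m^*!}B_{m^*}^{(\{-m\}_p)}(-\rho)+[\![m>1\ \&\ p-1\mid m-1]\!]\,m(H_{t_1}-H_{s_1})\pmod p.\tag{1.5}$$
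*If $p=2$ and $a\ge2$, then*
$$Q_{2^a}(n,r)\equiv1+[\![m>1]\!]\,m(1+s_1+t_1)\pmod 2.\tag{1.6}$$

*Remark.* Let $\tau(s,t)$ be the number of carries when $s$ and $t$ are added in base $p$. Then $\lfloor n/q\rfloor=m+[\![s+t\ge q]\!]$, and Kummer's theorem gives
$$\operatorname{ord}_p\binom ns=\tau(s,t)+[\![s+t\ge q]\!]\operatorname{ord}_p(m+1).\tag{1.7}$$
So (1.4) implies Weisman's bound. Carries were brought into the subject by Davis and Sun. The unweighted case of [SD, Theorem 1.1] is (1.4) with $\operatorname{ord}_p(m!)$ in place of $\lfloor (m-1)/(p-1)\rfloor$. This is weaker whenever the digit sum of $m$ is at least $p$.

**Corollary 1.1.** *Let $p$ be odd and $m\ge1$. Equality holds in (1.4) for at least $p-m^*\ge2$ of the integers $r,r+q,\ldots,r+(p-1)q$. If $n$ runs over $\varphi(p^a)$ consecutive integers not less than $2q$, and $0\le r<p^a$, then equality holds for a proportion at least $1/2+1/p$ of the pairs $(n,r)$.*

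*Proof.* Adding $q$ to $r$ increases $\rho$ by one and preserves $m,s,t$. The right side of (1.5) is a polynomial in $\rho$ of degree exactly $m^*$ over $\mathbb Z/p\mathbb Z$. (When $m^*=0$ its last term is absent.) So it has at most $m^*$ zeros. For the second assertion, note that for each $s$ the number $m^*$ is equidistributed on $\{0,\ldots,p-2\}$. ∎

**Corollary 1.2.** *Let $3\le N\le p$ and $1\le u\le v\le p^{a-1}$. Then*
$$\binom{p^aN-u}{p^{a-1}-v}^{-1}\sum_{k=1}^N(-1)^{k-1}\binom{p^aN-u}{p^ak-v}\equiv(N-1)!\,B_{p-N}\,p^N\pmod{p^{N+1}},$$
*where $B_{p-N}$ is a Bernoulli number.*

*Proof.* Take $n=p^aN-u$ and $r=-v$. Then $\rho=-1$, $s=q-v$ and $m=pN-1$, and the left side is $(-p)^NQ_{p^a}(n,r)$. Since $p-1\nmid m-1$, (1.5) shows that its residue modulo $p^{N+1}$ does not depend on $a,u,v$. The case $a=1$ is [SW1, (1.17)]. ∎

We now pass to an arbitrary modulus $p^b$. Let $\Gamma_p$ be Morita's $p$-adic gamma function, so that $\Gamma_p(0)=1$. Let $\omega$ be the Teichmüller character modulo $p$, with $\omega(y)=0$ for $p\mid y$. Put
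$$\chi_0(y)=1-p[\![p\mid y]\!],\qquad \chi_h(y)=\omega(y)^h\quad(0<h<p-1).$$

**Theorem 1.2.** *Let $b,m\ge1$. Set $q'=\min\{q,p^b\}$, $s'=\lfloor sq'/q\rfloor$ and $t'=\lfloor tq'/q\rfloor$.*

(i) *We have*
$$Q_{p^a}(n,r)\equiv Q_{pq'}(q'm+s'+t',\,q'\rho+s')\pmod{p^b}.$$

(ii) *Suppose that $m\ge2b$ or $a=1$. Set $m_0=\{m\}_{p^b}$, $m_1=\{m_0-m\}_{p-1}$ and $n'=q'm_0+s'+t'$. Then*
$$Q_{p^a}(n,r)\equiv\frac{(-1)^{m_1}\,\Gamma_p\big(\frac{m_1}{p-1}\big)}{(-p)^{\lceil (m_0-m_1)/(p-1)\rceil}\binom{n'}{s'}}\sum_{k=0}^{m_0}\binom{n'}{q'k+s'}(-1)^{q'k}\chi_{m_1}(k-\rho)\pmod{p^b}.\tag{1.8}$$

*Remark.* Use (i) when $m<2b$ and (ii) otherwise. Then $Q_{p^a}(n,r)$ modulo $p^b$ is always given by an expression whose size is bounded in terms of $p$ and $b$ alone. We have $\omega(y)\equiv y^p\pmod{p^2}$ for odd $p$, and $\Gamma_p(m_1/(p-1))\equiv1/m_1!\pmod p$. So for $a=b=1$, (1.8) is the congruence (2.2) of [SW1], which combines the three cases of Theorem 1.1 of that paper. The function $\Gamma_p$ was used for Fleck quotients in [S2], in the case $a=1$ and $p^b\mid n$.

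The exact order of $C_{2^a}(n,r)$ was studied by Lengyel [L] and by Tollisen and Lengyel [TL]. The cases of equality in Weisman's bound are known ([TL], [SD, Corollary 1.2]), and [TL] offers a conjecture leading to a recursion for the order in almost all cases. We give a closed formula. For $p=2$, let $d(s,t)$ be the number of leading digits that $s$ and $t$ have in common, with $d(s,s)=\infty$. Recall that
$$\operatorname{ord}_2\sum_{k\equiv r\ (\mathrm{mod}\ 2^a)}\binom nk=m-1+\operatorname{ord}_2\binom ns+\operatorname{ord}_2Q_{2^a}(n,r).$$

**Theorem 1.3.** *Let $p=2$, $a\ge2$, $m\ge1$ and $d=d(s,t)$.*

(i) *If $m$ is even, or $m=1$, or $d=0$, then $\operatorname{ord}_2Q_{2^a}(n,r)=0$.*

(ii) *Let $m\ge3$ be odd and $d\ge1$. Put $e=m-1$ if $s_1=0$, and $e=m-\operatorname{ord}_2(m+1)$ if $s_1=1$. If $d\ne e$, which is always so when $n\ge2^aa$, then*
$$\operatorname{ord}_2Q_{2^a}(n,r)=\min\{d,e\}.$$
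*If $d=e$, then one of $Q_{2^a}(n,r)$ and $Q_{2^a}(n,r+q)$ has order $d+1$ and the other has larger order.*

(iii) *Fix $r$ and an odd $m\ge3$. As $t$ runs from $0$ to $q-1$, the numbers $Q_{2^a}(qm+s+t,r)$ form a complete system of residues modulo $2^{a-1}$.*

*Remark.* For $a=4$, $n=41$ and $r=0$ we have $m=5$, $d=2$ and $e=4$. The order is therefore $6$, and indeed $1+\binom{41}{16}+\binom{41}{32}=2^6\cdot1616059223$. Weisman's bound is $4$.

For odd $p$ there is one further systematic factor. The next theorem shows that, up to a bounded power of $p$, there are no others, whatever $m$ and $r$ may be.

**Theorem 1.4.** *Let $p$ be odd. Fix $r$ and $m\ge p$, and put*
$$\delta=[\![p\mid\rho\ \&\ p-1\nmid m]\!]\operatorname{ord}_p(m).$$
*Let $n$ run over the $q$ integers $qm+s+t$ with $0\le t<q$. Then $\operatorname{ord}_pQ_{p^a}(n,r)\ge\delta$ for all of them. For each $j=0,\ldots,a-1$, all but at most $2^p(5/6)^jq$ of them satisfy*
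$$\operatorname{ord}_pQ_{p^a}(n,r)<\delta+(j+1)p.\tag{1.9}$$

**Corollary 1.3.** *Fix a prime $p$ and an integer $N\ge2$. Choose integers $n\in[Np^a,(N+1)p^a)$ and $r\in[0,p^a)$ uniformly and independently. As $a\to\infty$, the distribution of*
$$\frac{\operatorname{ord}_pF_{p^a}(n,r)-a/2}{\sqrt a}$$
*tends to the normal law with mean $0$ and variance $(p+1)/(4(p-1))$.*

*Proof.* Here $Np-1\le m\le Np+p-1$. By (1.7),
$$\operatorname{ord}_pF_{p^a}(n,r)=\tau(s,t)+\operatorname{ord}_pQ_{p^a}(n,r)+O(1).$$
An event that allows at most $\varepsilon q$ values of $t$ for each pair $(m,r)$ has probability at most $2\varepsilon$. So by Theorem 1.4, or Theorem 1.3(i) and (iii), the probability that $\operatorname{ord}_pQ_{p^a}(n,r)>a^{1/4}$ tends to $0$.

The digits of $s$ and $t$ are independent and uniform. The successive carries therefore form a Markov chain on $\{0,1\}$ that keeps its state with probability $(p+1)/2p$ (cf. [H]). Its stationary mean is $1/2$, and its stationary covariance at distance $i$ is $p^{-i}/4$. The central limit theorem for finite Markov chains applies, with variance $\frac14(1+2\sum_{i\ge1}p^{-i})=\frac{p+1}{4(p-1)}$. ∎

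*Remark.* We do not obtain a closed formula for the order at every pair $(n,r)$. For $p=2$ only the case $d=e$ is left, which involves finitely many $n$ for each $a$. Theorem 1.3(iii) describes how the orders are distributed there. For odd $p$, such a formula would include one for the orders of all harmonic numbers. Indeed,
$$(-1)^sC_{p^a}(p^a+s,s)=\prod_{i=1}^s\Big(1+\frac{p^a}i\Big)-1$$
has order $a+\operatorname{ord}_p(H_s)$ when $s\ge1$ is fixed and $a$ is large.

Sections 2–5 contain the proofs of the four theorems, in order.

## 2. Proof of Theorem 1.1

Let $\mathcal A$ be the ring of power series $\sum_{l\ge0}c_l(px)^l$ with $c_l\in\mathbb Z_p$. These series converge at every integer. For $m\ge0$ and $0\le s,t<q$, set
$$I=\{i\in\mathbb Z:\ -s\le i\le qm+t,\ q\nmid i\},\qquad W(x)=W_{m,s,t}(x)=\prod_{i\in I}\Big(1-\frac{qx}i\Big)^{-1}.$$
Since $q/i\in p\mathbb Z_p$ for $i\in I$, the series $W$ is a unit of $\mathcal A$ with constant term $1$. Products of this kind are familiar from proofs of Jacobsthal-type congruences (cf. [G] and [SD, Lemma 3.2]).

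**Lemma 2.1.** *If $n=qm+s+t$ and $0\le k\le m$, then*
$$(-1)^{qk}\binom n{qk+s}=\binom ns\binom mk(-1)^kW(k).$$

*Proof.* For $0\le h\le n$ we have $(-1)^h\binom nh=n!/\prod_{0\le j\le n,\,j\ne h}(j-h)$. Take $h=qk+s$ and write $j=i+s$. The factors with $q\mid i$ have product $q^m(-1)^kk!(m-k)!$. Hence
$$(-1)^{qk+s}\binom n{qk+s}=\frac{n!}{q^mm!}\binom mk(-1)^k\prod_{i\in I}\frac1{i-qk}.$$
Divide this by the same identity for $k=0$. ∎

For $m\ge1$ define the linear form
$$L(f)=(-p)^{-\lfloor (m-1)/(p-1)\rfloor}\sum_{k\equiv\rho\ (\mathrm{mod}\ p)}\binom mk(-1)^kf(k).$$
It depends only on $p,m,\rho$, and it can be applied term by term to a series in $\mathcal A$. By Lemma 2.1,
$$Q_{p^a}(n,r)=L(W).\tag{2.1}$$
Below, $(x)_j=x(x-1)\cdots(x-j+1)$, and $S(l,j)$ are the integers with $x^l=\sum_{j\le l}S(l,j)(x)_j$.

**Lemma 2.2.** *If $f=\sum_lc_l(px)^l\in\mathcal A$, then $L(f)\in\mathbb Z_p$ and*
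$$L(f)\equiv c_0F_p(m,\rho)+[\![m>1\ \&\ p-1\mid m-1]\!]\,mc_1\pmod p.$$

*Proof.* We have $\binom mk(k)_l=(m)_l\binom{m-l}{k-l}$ and
$$\left\lfloor\frac{m-1}{p-1}\right\rfloor-\left\lfloor\frac{m-l-1}{p-1}\right\rfloor=\left\lfloor\frac{l+m^*}{p-1}\right\rfloor\le\left\lceil\frac l{p-1}\right\rceil.$$
Therefore
$$L((x)_l)=(-1)^l(m)_l(-p)^{-\lfloor (l+m^*)/(p-1)\rfloor}F_p(m-l,\rho-l)\qquad(0\le l\le m),\tag{2.2}$$
while $L((x)_l)=0$ for $l>m$. By Fleck's theorem,
$$\operatorname{ord}_pL((x)_l)\ge\operatorname{ord}_p((m)_l)-\lceil l/(p-1)\rceil.\tag{2.3}$$
So $p^lL((x)_l)\in\mathbb Z_p$. For $l\ge2$ this number is divisible by $p$: if $p$ is odd then $l>\lceil l/(p-1)\rceil$, and if $p=2$ then $(m)_l$ is even. It follows that
$$L((px)^l)=\sum_{j\le l}S(l,j)\,p^{l-j}\cdot p^jL((x)_j)$$
lies in $\mathbb Z_p$ for all $l$, and in $p\mathbb Z_p$ for $l\ge2$.

It remains to consider $l\le 1$. We have $L(1)=F_p(m,\rho)$. By (2.2), $L(px)\equiv0\pmod p$ unless $p-1\mid m-1$, and in that case $L(px)=mF_p(m-1,\rho-1)$. This is congruent to $m$ if $m>1$, by (1.2). If $m=1$, it equals $-pC_p(0,\rho-1)\equiv0\pmod p$. ∎

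*Proof of Theorem 1.1.* Apply Lemma 2.2 to $f=W$, for which $c_0=1$ and $c_1=\sum_{i\in I}q/(pi)$. Integrality follows from (2.1). For $a=1$, (1.5) is just (1.1), so let $a\ge2$.

The only terms of $c_1$ not divisible by $p$ are those with $i=hq/p$, where $-s_1\le h\le pm+t_1$ and $p\nmid h$. Thus
$$c_1\equiv H_{t_1}-H_{s_1}+mH_{p-1}\pmod p.$$
For odd $p$ we have $H_{p-1}\equiv0\pmod p$, and (1.5) follows from (1.1). For $p=2$ we have $F_2(m,\rho)=\pm1$ and $mc_1\equiv m(1+s_1+t_1)\pmod2$, which gives (1.6). ∎

## 3. Proof of Theorem 1.2

Let $\zeta$ be any primitive $p$-th root of unity over $\mathbb Q_p$. Put $\mathcal O=\mathbb Z_p[\zeta]$ and $\theta=\zeta/(\zeta-1)$, so that $p\theta\in\mathcal O$. For $m\ge0$ define
$$E_m(f)=(1-\zeta)^{-m}\sum_{k=0}^m\binom mk(-\zeta)^kf(k).$$
Then $E_m((x)_j)=(m)_j\theta^j$, and hence
$$E_m((px)^l)=\sum_{j\le l}S(l,j)\,p^{l-j}(p\theta)^j(m)_j.\tag{3.1}$$
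In particular $E_m(\mathcal A)\subseteq\mathcal O$. In this section we abbreviate $W_{m,s,t}$ to $W_m$.

**Lemma 3.1.** *If $m,m'\ge0$ and $m\equiv m'\pmod{p^b}$, then $E_m(W_m)\equiv E_{m'}(W_{m'})\pmod{p^b\mathcal O}$.*

*Proof.* By (3.1), $E_m(W_{m'})\equiv E_{m'}(W_{m'})\pmod{p^b}$. So we must show that $E_m(W_m-W_{m'})\in p^b\mathcal O$.

Any $g\in\mathcal A$ satisfies $g(j+p^{b-1})\equiv g(j)\pmod{p^b}$. By induction on $b$,
$$\sum_{0\le j<p^b}g(j)\equiv p\sum_{0\le j<p^{b-1}}g(j)\equiv0\pmod{p^b}.$$
For $h\ge1$ put $\sigma_h(m)=\sum_{i\in I}(q/(pi))^h\in\mathbb Z_p$. When $m$ increases by $p^b$, the set $I$ gains $q-1$ progressions $\{i_0+qj:0\le j<p^b\}$ with $q\nmid i_0$. Taking $g(x)=(q/(pi_0))^h(1+qx/i_0)^{-h}$ above, we see that $\sigma_h(m)\equiv\sigma_h(m')\pmod{p^b}$.

Now write
$$W_m(x)=\exp\Big(\sum_{h\ge1}\sigma_h(m)\frac{(px)^h}h\Big)=\sum_{l\ge0}w_l(m)\frac{(px)^l}{l!}.$$
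By the exponential formula, $w_l$ is a polynomial in $\sigma_1,\ldots,\sigma_l$ with integer coefficients. So $w_l(m)\equiv w_l(m')\pmod{p^b}$. Finally, since $e^{pz}-1\in p\mathbb Z_p[[z]]$,
$$\sum_{l\ge0}E_m\Big(\frac{(px)^l}{l!}\Big)z^l=\big(1+\theta(e^{pz}-1)\big)^m\in\mathcal O[[z]].$$
Thus every term of the convergent series
$$E_m(W_m-W_{m'})=\sum_l\big(w_l(m)-w_l(m')\big)E_m\big((px)^l/l!\big)$$
lies in $p^b\mathcal O$. ∎

Let $\pi\in\mathcal O$ satisfy $\pi^{p-1}=-p$ and $\pi\equiv\zeta-1\pmod{(\zeta-1)^2}$. The Gross–Koblitz formula [GK] states that
$$\sum_{j=1}^{p-1}\omega(j)^{-h}\zeta^j=-\pi^h\,\Gamma_p\Big(\frac h{p-1}\Big)\qquad(0<h<p-1).$$
Together with the trivial case $h=0$, it gives
$$\sum_{j=1}^{p-1}\omega(j)^{-h}\zeta^{jy}=-\pi^h\,\Gamma_p\Big(\frac h{p-1}\Big)\chi_h(y)\qquad(0\le h<p-1,\ y\in\mathbb Z).\tag{3.2}$$

*Proof of Theorem 1.2.* (i) We may assume that $q>q'=p^b$. The factors of $W$ with $(q/q')\mid i$ make up the series $W'$ attached to $q',m,s',t'$. For every other $i\in I$ we have $\operatorname{ord}_p(q/i)\ge b+1$. Hence $W\equiv W'\pmod{p^b\mathcal A}$, and the claim follows from (2.1) and Lemma 2.2.

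(ii) By (i) we may assume that $q=q'$. With Lemma 3.1 available, we can follow the plan of [SW1, Lemma 2.2]. Put $P_m(X)=\sum_k\binom mk(-X)^kW_m(k)$. Since $\lfloor (m-1)/(p-1)\rfloor+1=(m+m^*)/(p-1)$, (2.1) becomes
$$Q_{p^a}(n,r)=-\pi^{-m-m^*}\sum_{j=0}^{p-1}\zeta^{-j\rho}P_m(\zeta^j).\tag{3.3}$$

Consider the term $j=0$. It vanishes if $a=1$, because then $W_m=1$. In general, the identity $\sum_k\binom mk(-1)^kk^l=(-1)^mm!\,S(l,m)$ shows that $P_m(1)\in p^mm!\,\mathbb Z_p$. So this term has order at least
$$m+\operatorname{ord}_p(m!)-\lceil m/(p-1)\rceil\ge\lfloor m/2\rfloor,$$
which is at least $b$ when $m\ge2b$.

Now let $1\le j<p$. The number $u_j=(\zeta^j-1)/\pi$ is congruent to $\omega(j)$ modulo $\pi$. As $\pi^p=-p\pi$, taking $p$-th powers repeatedly gives $u_j^{p^b}\equiv\omega(j)^{p^b}\pmod{p^b\pi}$. Hence $u_j^{m-m_0}\equiv\omega(j)^{-m_1}\pmod{p^b}$. Lemma 3.1, applied to the root $\zeta^j$, now yields
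$$\frac{P_m(\zeta^j)}{(-\pi)^m}\equiv\omega(j)^{-m_1}\frac{P_{m_0}(\zeta^j)}{(-\pi)^{m_0}}\pmod{p^b\mathcal O}.$$
Insert this in (3.3), and use (3.2) and $(-1)^{m-m_0}=(-1)^{m_1}$. We obtain
$$Q_{p^a}(n,r)\equiv\frac{(-1)^{m_1}\Gamma_p\big(\frac{m_1}{p-1}\big)}{\pi^{m_0-m_1+m^*}}\sum_{k=0}^{m_0}\binom{m_0}k(-1)^kW_{m_0}(k)\chi_{m_1}(k-\rho)$$
modulo $p^b\pi^{-m^*}\mathcal O$.

Here $m_0-m_1+m^*=(p-1)\lceil (m_0-m_1)/(p-1)\rceil$. So by Lemma 2.1 the right side is that of (1.8). Both sides lie in $\mathbb Q_p$, and their difference has order at least $b-m^*/(p-1)>b-1$. That order is therefore at least $b$. ∎

## 4. Proof of Theorem 1.3

In this section $p=2$.

**Lemma 4.1.** *Let $0\le u<v<q$ and $j=d(u,v)\ge1$. For $u<i\le v$, let $c_i$ be an integer with $\operatorname{ord}_2(c_i)=\operatorname{ord}_2(i)$. Then*
$$\prod_{u<i\le v}\Big(1-\frac{qx}{c_i}\Big)^{-1}\equiv1+2^j(2x)\pmod{2^{j+1}\mathcal A}.$$

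*Proof.* The interval $(u,v]$ contains no multiple of $q/2^j$ and exactly one multiple of $q/2^{j+1}$. The factor belonging to that multiple is $\sum_l(2^jc)^l(2x)^l$ for a $2$-adic unit $c$. It is congruent to $1+2^j(2x)$ because $2j\ge j+1$. For the other $i$ we have $\operatorname{ord}_2(q/c_i)\ge j+2$, so their factors are congruent to $1$. ∎

*Proof of Theorem 1.3.* (i) This follows from (1.6).

(ii) Let $E(f)=2^{-m}\sum_k\binom mkf(k)$, which is the form $E_m$ of Section 3 with $\zeta=-1$. Since $m$ is odd, (2.1) and Lemma 2.1 give
$$Q_{2^a}(n,r)=U+(-1)^\rho E(W),\qquad U=2^{-m}\sum_k\binom mk(-1)^kW(k)=\frac{(-1)^sC_q(n,r)}{2^m\binom ns}.\tag{4.1}$$
Neither $U$ nor $E(W)$ depends on $\rho$. We claim that their orders are $e$ and $d$ respectively.

To treat $U$, use (1.3) with $a-1$ in place of $a$. As $s_1=t_1$, the parameters $m$ and $s$ become $\tilde m=2m+2s_1$ and $\tilde s=s-s_1q/2$. Since $\tilde m$ is even, $Q_q(n,r)$ is odd. This follows from (i) if $a\ge3$, and from $F_2(n,r)=\pm1$ if $a=2$. Hence
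$$\operatorname{ord}_2C_q(n,r)=\tilde m-1+\operatorname{ord}_2\binom n{\tilde s}.$$
Lemma 2.1, with the new parameters and $k=s_1$, shows that $\binom ns$ and $\binom n{\tilde s}\binom{\tilde m}{s_1}$ have the same order. Therefore
$$\operatorname{ord}_2U=m-1+2s_1-\operatorname{ord}_2\binom{2m+2s_1}{s_1}=e.$$

To treat $E(W)$, put $u=\min\{s,t\}$ and $W_0=W_{m,u,u}$. By Lemma 2.1, $\binom mkW_0(k)$ is a constant multiple of $(-1)^k\binom{qm+2u}{qk+u}$. This changes sign when $k$ is replaced by $m-k$. Thus $E(W_0)=0$, which proves the claim when $s=t$.

If $s\ne t$, then $W/W_0$ is a product as in Lemma 4.1 with $j=d$. Here $c_i=-i$ if $s>t$, and $c_i=qm+i$ if $s<t$. So
$$E(W)\equiv2^dE(2xW_0)\pmod{2^{d+1}}.$$
By (3.1), $E(2x)=m$ and $E((2x)^l)$ is even for $l\ge2$. Hence $E(2xW_0)$ is odd, and $\operatorname{ord}_2E(W)=d$.

If $d\ne e$, then (4.1) gives the order $\min\{d,e\}$. If $d=e$, then $2^{-d}(U+E(W))$ and $2^{-d}(U-E(W))$ are both even, and they differ by twice a unit. Exactly one of them is therefore divisible by $4$.

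Finally, let $n\ge2^aa$. Then $m\ge2a-1$. As $\operatorname{ord}_2(m+1)\le(m+1)/2$, we have $e\ge(m-1)/2\ge a-1$. But either $d\le a-2$ or $d=\infty$, so $d\ne e$.

(iii) Let $0\le t<t'<q$ and $j=d(t,t')$, so that $j\le a-2$. It suffices to show that $L(W_{m,s,t'})-L(W_{m,s,t})$ has order exactly $j$. For $j=0$ this follows from (1.6). For $j\ge1$, Lemmas 4.1 and 2.2 show that the difference is congruent to
$$2^jL(2xW_{m,s,t})\equiv2^jm\pmod{2^{j+1}}.$$
Since $m$ is odd, the order is $j$. ∎

## 5. Proof of Theorem 1.4

In this section $p$ is odd, and $r$ and $m\ge p$ are fixed. The form $L$ is then fixed as well.

**Lemma 5.1.** (i) *For $f\in\mathcal A$ and $l\ge0$ we have*
$$\operatorname{ord}_pL((px)^lf)\ge\delta+l-\lceil l/(p-1)\rceil.$$

(ii) *There is a $g\in\mathcal A$ with $\operatorname{ord}_pL(g)\le\delta+p-2$.*

*Proof.* (i) Both $\lceil l/(p-1)\rceil$ and $l-\lceil l/(p-1)\rceil$ are nondecreasing in $l$. So it is enough to prove that $\operatorname{ord}_pL((x)_l)\ge\delta-\lceil l/(p-1)\rceil$ for all $l$. This follows from (2.3) if $l\ge1$ or $\delta=0$.

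If $l=0$ and $\delta>0$, apply (1.8) to $L(1)=F_p(m,\rho)$ with $a=1$ and $b=\delta$. Then $m_0=0$, $m_1\ne0$ and $\chi_{m_1}(-\rho)=0$, so $p^\delta\mid L(1)$.

(ii) There are three cases.

If $p\mid m$ and $\delta=0$, then $p\nmid\rho$ or $p-1\mid m$. So $L(1)$ is a unit by (1.2).

If $\delta>0$, take $l=\{m\}_{p-1}$, so that $1\le l\le p-2$. Then $\operatorname{ord}_p((m)_l)=\delta$, and $F_p(m-l,\rho-l)$ is a unit by (1.2). By (2.2), $g=p^l(x)_l$ has the required property.

If $p\nmid m$, take $l=\{m\}_p$. Then $(m)_l$ is a unit and $m-l$ is a positive multiple of $p$. Alongside (2.2) we have, in the same way,
$$L((m-x)_l)=(m)_l(-p)^{-\lfloor (l+m^*)/(p-1)\rfloor}F_p(m-l,\rho).$$
At least one of $\rho$ and $\rho-l$ is prime to $p$. By (1.2), one of $g=p^l(m-x)_l$ and $g=p^l(x)_l$ satisfies
$$\operatorname{ord}_pL(g)=l-\lfloor (l+m^*)/(p-1)\rfloor\le p-2.\qquad∎$$

Now abbreviate $W_{m,s,t}$ to $W_t$. For $j\ge0$ define
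$$\nu_j(t)=\min_{l\ge0}\ \operatorname{ord}_pL\big((p^{j+1}x)^lW_t\big),$$
and let $\kappa_j(t)$ be the largest $l$ at which the minimum is attained. Since $W_t$ is a unit of $\mathcal A$, Lemma 5.1 shows that both numbers are finite, and that
$$\nu_0(t)\le\delta+p-2,\qquad\kappa_0(t)\le p.\tag{5.1}$$
For the second inequality, note that $l-\lceil l/(p-1)\rceil\ge p-1$ when $l\ge p+1$.

If $\kappa_j(t)=0$, then $L(W_t)$ has order exactly $\nu_j(t)$. We show that each further digit of $t$ has a fixed chance of lowering $\kappa$. A similar digit-by-digit analysis of harmonic numbers appears in [B].

**Lemma 5.2.** *Let $0\le j\le a-2$. Then $\kappa_{j+1}(t)\le\kappa_j(t)$ and $\nu_{j+1}(t)\le\nu_j(t)+\kappa_j(t)$ for all $t$. Moreover,*
$$\sum_{t=0}^{q-1}\big(2^{\kappa_{j+1}(t)}-1\big)\le\frac56\sum_{t=0}^{q-1}\big(2^{\kappa_j(t)}-1\big).\tag{5.2}$$

*Proof.* It suffices to treat one block $u\le t<u+q/p^j$, where $u$ is a multiple of $q/p^j$. Put $y=p^{j+1}x$, $\lambda_l(t)=L(y^lW_t)$, $\nu=\nu_j(u)$ and $\kappa=\kappa_j(u)$. For $t$ in the block,
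$$\frac{W_t}{W_u}=\prod_{h=1}^{t-u}(1-\alpha_hy)^{-1},\qquad\alpha_h=\frac q{p^{j+1}(qm+u+h)}\in\mathbb Z_p.$$
We have $p\mid\alpha_h$ unless $h=cq/p^{j+1}$ with $1\le c\le t_{j+1}$, and in that case $\alpha_h\equiv1/c\pmod p$. Hence $W_t/W_u=1+\gamma_1y+\gamma_2y^2+\cdots$ with $\gamma_i\in\mathbb Z_p$ and $\gamma_1\equiv H_{t_{j+1}}\pmod p$. It follows that
$$\lambda_l(t)=\lambda_l(u)+\gamma_1\lambda_{l+1}(u)+\gamma_2\lambda_{l+2}(u)+\cdots.\tag{5.3}$$
So $\operatorname{ord}_p\lambda_l(t)\ge\nu$ for all $l$, with equality for $l=\kappa$ and strict inequality for $l>\kappa$. In other words, $\nu_j(t)=\nu$ and $\kappa_j(t)=\kappa$ throughout the block.

Now $\nu_{j+1}(t)$ is the minimum of $\operatorname{ord}_p\lambda_l(t)+l$. This quantity equals $\nu+\kappa$ for $l=\kappa$ and is larger for $l>\kappa$. The first two assertions follow, and so does (5.2) for the block if $\kappa=0$.

Let $\kappa\ge1$. By (5.3),
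$$\lambda_{\kappa-1}(t)\equiv\lambda_{\kappa-1}(u)+H_{t_{j+1}}\lambda_\kappa(u)\pmod{p^{\nu+1}}.$$
Since $H_c-H_{c-1}=1/c$ is a unit for $0<c<p$, the right side cannot vanish modulo $p^{\nu+1}$ for two consecutive values of the digit $t_{j+1}$. So $\operatorname{ord}_p\lambda_{\kappa-1}(t)=\nu$ for at least $(p-1)/2\ge p/3$ values of that digit. For such $t$ we have $\nu_{j+1}(t)\le\nu+\kappa-1$, and hence $\kappa_{j+1}(t)\le\kappa-1$. As $2^{\kappa-1}-1\le\frac12(2^\kappa-1)$, the sum over the block is multiplied by a factor of at most $\frac23+\frac13\cdot\frac12=\frac56$. ∎

*Proof of Theorem 1.4.* The lower bound follows from (2.1) and Lemma 5.1(i) with $l=0$.

Let $0\le j\le a-1$. By (5.1) and (5.2), the number of $t$ with $\kappa_j(t)\ge1$ is at most
$$\sum_{t=0}^{q-1}\big(2^{\kappa_j(t)}-1\big)\le2^p\Big(\frac56\Big)^jq.$$
For every other $t$, (2.1), (5.1) and Lemma 5.2 give
$$\operatorname{ord}_pQ_{p^a}(n,r)=\nu_j(t)\le\nu_0(t)+j\kappa_0(t)\le\delta+p-2+jp,$$
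which implies (1.9). ∎
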